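\documentclass[12pt,reqno]{amsart}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\Pb}{\bar P}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Liquid-gas flow with large discontinuous composition]{Global well-posedness for a viscous liquid-gas two-phase flow model with large and discontinuous composition}
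\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the viscous liquid-gas drift-flux model in $\R^d$, $d\gs2$. A unique global solution is obtained when the pressure perturbation and the velocity are small in critical norms. The two masses are only bounded and measurable, and their variations may be large. For perturbations of small energy the composition of the mixture is arbitrary, apart from a lower bound on the liquid mass. For critical perturbations of infinite energy, which occur when $d\gs3$, we impose a low-frequency condition on the composition, without smallness. A plane interface shows that the stability estimate is false if this condition is dropped.
\end{abstract}

\maketitle

\section{Introduction}

A liquid that carries gas is rarely a uniform mixture. In a well or a pipeline the gas fraction may change by an amount of order one, and jump across fronts, while the flow is slow and the pressure is nearly uniform. Drift-flux models describe such mixtures by one mass balance for each phase and a single momentum balance \cite{IH}. When the phases share one velocity and the inertia of the gas is neglected, the Cauchy problem in $\R^d$, $d\gs2$, is
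\begin{align}\label{sys}
\left\{\begin{aligned}
&m_t+\dive(mu)=0,\qquad n_t+\dive(nu)=0,\\
&(mu)_t+\dive(mu\otimes u)+\nabla P(m,n)=\A u:=\mu\Delta u+(\mu+\lambda)\nabla\dive u,\\
&(m,n,u)|_{t=0}=(m_0,n_0,u_0).
\end{aligned}\right.
\end{align}
Here $m$ and $n$ are the liquid and gas masses, $\mu>0$, $2\mu+d\lambda\gs0$, and
\[
P(m,n)=\frac{a_l^2}{2}\Big(m+a_0n-k_0+\sqrt{(m+a_0n-k_0)^2+4k_0a_0n}\Big),\qquad a_0=\frac{a_g^2}{a_l^2},
\]
with positive constants $a_l,a_g,k_0$. Where $P>0$, this formula says that the two volume fractions add up to one:
\begin{equation}\label{closure}
\frac{m}{\rho_l(P)}+\frac{n}{\rho_g(P)}=1,\qquad \rho_l(P)=k_0+\frac{P}{a_l^2},\quad \rho_g(P)=\frac{P}{a_g^2}.
\end{equation}
Fix $\Pb>0$, write $\bar\rho_l=\rho_l(\Pb)$ and $\bar\rho_g=\rho_g(\Pb)$, and set
\begin{equation}\label{theta}
\varrho=\frac m{\bar\rho_l}+\frac n{\bar\rho_g},\qquad \theta=\frac{m}{\bar\rho_l\varrho}\in[0,1].
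\end{equation}
We call $\theta$ the \emph{composition}. It equals the liquid volume fraction where $P=\Pb$. Every measurable $\theta(x)$, together with $P=\Pb$ and $u=0$, is an equilibrium.

Global solutions of small energy were constructed in \cite{YZZ} for $d=2$ and in \cite{GYY,CWY} for $d=3$. For related two-fluid models, see \cite{WX} for strong solutions under a scaling-invariant smallness condition, and \cite{VWY,NP,Wen} for weak solutions with large data. Following Danchin \cite{D00}, Hao and Li \cite{HL} treated \eqref{sys} in critical Besov spaces in all dimensions. Their global theorem requires $u_0$ to be small in $B^{d/2-1}$, where $B^s:=\dot B^s_{2,1}$, and \emph{both} masses to be close to constants in $B^{d/2-1}\cap B^{d/2}$. The composition is then continuous and almost constant. For $d=2$ their uniqueness statement needs additional regularity. Recent critical results for neighbouring systems are given in \cite{LL,LNW}.

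Two recent papers are closest to the present one. Vasseur and Zatorska \cite{VZ} prove that measurable equilibria of two-fluid systems, in bounded three-dimensional domains, are stable on finite time intervals among finite-energy weak solutions. Their relative energy method does not give pointwise bounds or uniqueness for the perturbed flow. For a single isentropic fluid in $\R^3$, Hong, Peng and Zhu \cite{HPZ} prove that Hoff's small-energy solutions \cite{H95,H02}, with bounded density and $u_0\in\dot H^\beta$, $1/2<\beta\ls1$, are unique among all finite-energy weak solutions. Earlier uniqueness results with discontinuous density are in \cite{H06,DFP,DM}.

We prove global existence and uniqueness near measurable equilibria, in every dimension and at critical regularity. There are three difficulties. First, the coefficients are rough and far from constant, and for large $d$ two levels of energy estimates do not bound the effective viscous flux. We estimate $2d-1$ material derivatives in uniformly local norms, which reduces global existence to keeping the energy in each unit ball small. Second, for $d\gs3$ critical data have infinite energy. We follow their long waves by an auxiliary linear system, coupled to the solution through a weak feedback term. Third, the velocity need not be Lipschitz continuous. For uniqueness we therefore compare pressures along trajectories, and effective velocities at fixed points.

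Throughout, $\norm{\cdot}_q$ is the norm of $L^q(\R^d)$ and $L^{d,1}$ is the Lorentz space. Constants may depend on $d$ and on the physical parameters. We use the spaces
\[
Y=B^{d/2-1}+L^2,\qquad Z=B^{d/2-1}+L^{d,1}+L^\infty .
\]
The space $Y$ is critical at low frequencies and asks for no smoothness. It equals $L^2$ if $d=2$. The space $Z$ is critical at small scales and asks for no decay.

\begin{definition}
A distributional solution of \eqref{sys} on $[0,T]$ is \emph{admissible} if $n\gs0$, if $m$ and $P$ are bounded above and below by positive constants, if
\[
u\in L^2(0,T;L^\infty),\qquad \dive u,\ \curl u\in L^1(0,T;L^\infty),
\]
and if $u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$ uniformly over unit balls $B$. A global solution is admissible if it is so on every $[0,T]$.
\end{definition}

We fix an arbitrarily large $K$ with $K^{-1}\ls\Pb\ls K$, and consider measurable data with
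\begin{equation}\label{range}
m_0\gs K^{-1},\qquad n_0\gs0,\qquad K^{-1}\ls P_0:=P(m_0,n_0)\ls K .
\end{equation}

\begin{theorem}[Global well-posedness for critical data]\label{thm1}
Let $d\gs2$ and assume \eqref{range}. If $d\gs3$, assume also that $\theta_0-\tb\in Y$ for some constant $\tb$, with no restriction on its size. There are $\eps,Q>0$, depending only on $K$ and, if $d\gs3$, on $\theta_0$, such that the following holds whenever
\begin{equation}\label{small}
\norm{(P_0-\Pb,u_0)}_Y+\norm{m_0u_0}_Z\ls\eps .
\end{equation}

{\rm (i)} Existence: \eqref{sys} has a global admissible solution, and
\begin{equation}\label{bound}
(2K)^{-1}\ls P\ls2K,\qquad \sup_{t\gs0}\norm{(P-\Pb,u)(t)}_Y\ls Q\norm{(P_0-\Pb,u_0)}_Y .
\end{equation}

{\rm (ii)} Uniqueness: on every $[0,T]$ it is the only admissible solution with these data.
\end{theorem}

The dependence on $\theta_0$ is as follows. There is $c_0=c_0(K)>0$ such that $\eps$ and $Q$ depend only on $K$ and on any number $M$ for which
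\begin{equation}\label{split}
\theta_0-\tb=\vartheta_1+\vartheta_2,\qquad \norm{\vartheta_1}_{B^{d/2-1}}\ls c_0,\qquad \norm{\vartheta_2}_2\ls M .
\end{equation}
Every element of $Y$ can be split in this way by cutting at a low enough frequency.

\begin{theorem}[Arbitrary composition]\label{thm2}
Let $d\gs2$ and assume only \eqref{range}. If $Y$ is replaced by $L^2$ in \eqref{small} and \eqref{bound}, then {\rm(i)} and {\rm(ii)} hold with $\eps$ and $Q$ depending only on $K$.
\end{theorem}

It is natural to ask for both features at once: the critical space $Y$ and an arbitrary composition. For $d=2$ this is Theorem \ref{thm1}. For $d\gs3$ it is false.

\begin{theorem}[Instability in the critical norm]\label{thm3}
Let $d\gs3$ and $0<\theta_-<\theta_+\ls1$. Let $0\ls\psi\in C_c^\infty(\R^d)$, $\psi\not\equiv0$, and consider the data
\[
\theta_0=\theta_\pm\ \text{ for }\pm x_d>0,\qquad P_0=\Pb+R^{-1}\psi(x/R),\qquad u_0=0 .
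\]
For every $N$ and all sufficiently large $R$, there is no global admissible solution with $N^{-1}\ls P\ls N$ and $\norm{u}_{L^\infty(\R^+;Y)}\ls N$.
\end{theorem}

If $\psi$ is small, these perturbations are as small as we like in $B^{d/2-1}\cap B^{d/2}$, uniformly in $R\gs1$.

\begin{remark}
By Lemma \ref{lem.besov}, Theorem \ref{thm1} covers the small data of \cite[Theorem 1.1]{HL} with nonnegative masses, with $M=0$. No extra regularity is needed for uniqueness when $d=2$. We use no result of \cite{HL}. In fact, the bound in $L^1(\R^+)$ asserted there for the modified mass cannot hold as stated. On the isobar $P=\Pb$ that unknown is a strictly convex function of $m$, so it does not vanish on the nearby nonconstant equilibria. For this reason we take the pressure itself as an unknown.
\end{remark}

\begin{remark}
In Theorems \ref{thm1} and \ref{thm2} the lower bound on $m_0$ only keeps the inertia positive. If $m+n$ replaces $m$ in the momentum equation, in \eqref{small} and in the definition of admissibility, the same proofs allow every measurable $\theta_0$ with values in $[0,1]$, subject to the same low-frequency condition in Theorem \ref{thm1}.

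We do not treat vanishing inertia or the propagation of Besov regularity of the masses. Our uniqueness class is narrower than the finite-energy class of \cite{HPZ} in its local regularity. Theorem \ref{thm3} disproves the bound \eqref{bound}, and does not assert blow-up.
\end{remark}

Section \ref{sec2} proves Theorems \ref{thm1} and \ref{thm2}. After a reformulation, we derive \emph{a priori} estimates at small and at large scales, and then prove existence and uniqueness. Section \ref{sec3} proves Theorem \ref{thm3}. Auxiliary estimates are collected in the appendix.

\section{Global well-posedness near measurable equilibria}\label{sec2}

\subsection{Reformulation of the system}

Put $p=P-\Pb$, $D_t=\partial_t+u\cdot\nabla$, $\dot u=D_tu$ and $\nu=2\mu+\lambda$. Note that $\mu+\lambda\gs0$. By \eqref{closure} and \eqref{theta},
\[
\frac1\varrho=\frac{\theta\bar\rho_l}{\rho_l(\Pb+p)}+\frac{(1-\theta)\bar\rho_g}{\rho_g(\Pb+p)},\qquad m=\bar\rho_l\theta\varrho .
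\]
Thus $\varrho$, $m$ and $\kappa:=\varrho/\partial_p\varrho$ are smooth functions of $(p,\theta)$, and $\varrho(0,\theta)=1$. Since $\varrho_t+\dive(\varrho u)=0$, the system becomes
\begin{equation}\label{ref}
D_t\theta=0,\qquad D_tp+\kappa\dive u=0,\qquad m\dot u+\nabla p=\A u .
\end{equation}
By \eqref{range}, there is $\theta_*=\theta_*(K)>0$ such that
\begin{equation}\label{range2}
K^{-1}\ls\Pb+p_0\ls K,\qquad \theta_*\ls\theta_0\ls1 .
\end{equation}
The functions $\varrho,m,\kappa$ are smooth and positive near the compact set
\[
\OO=\{(p,\theta):\ (2K)^{-1}\ls\Pb+p\ls2K,\ \theta_*\ls\theta\ls1\}.
\]
Until the end of Subsection \ref{sub.ex}, the constants $C,c$ depend only on $K$.

The effective viscous flux $F=\nu\dive u-p$ of \cite{H95} satisfies
\begin{equation}\label{flux}
\Delta F=\dive(m\dot u),\qquad \mu\Delta\curl u=\curl(m\dot u),\qquad \nu D_tp=-\kappa(p+F).
\end{equation}
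The function $H=\varrho\int_0^pq\,(\varrho\kappa)^{-1}(q,\theta)\,dq$ is comparable to $p^2$ on $\OO$, and
\begin{equation}\label{H}
H_t+\dive(Hu)=-p\dive u .
\end{equation}
We call a solution \emph{smooth} if $\inf P>0$ and $(p,\theta-\tb,u)\in C([0,T];H^k)$ for all $k$, for some constant $\tb\in[\theta_*,1]$. As long as a smooth solution stays in $\OO$, \eqref{H} gives
\begin{equation}\label{energy}
\norm{(p,u)(t)}_2^2+\int_0^t\norm{\nabla u}_2^2\,d\tau\ls C\norm{(p_0,u_0)}_2^2 .
\end{equation}

Let $\Lambda(s)=s\log(e+1/s)$. The velocity of an admissible solution satisfies
\[
|u(t,x)-u(t,y)|\ls C\norm{(u,\dive u,\curl u)(t)}_\infty\Lambda(|x-y|).
\]
It therefore has a flow of homeomorphisms $X(t)$, with Jacobians bounded above and below. By \cite{DL}, the masses are transported by this flow. Hence \eqref{H} still holds, and
\begin{equation}\label{lagr}
\varrho\,dx=X_\#(\varrho_0\,dx),\qquad \theta\circ X=\theta_0,\qquad \partial_t(p\circ X)=-(\kappa\dive u)\circ X .
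\end{equation}

\subsection{A priori estimates at small scales}

Let $\phi(x)=\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\phi|\ls\phi$. For $r>0$ and a time interval $I$, set
\begin{gather*}
|f|_{q,r}=\sup_x\Big(r^{-d}\int_{B(x,r)}|f|^q\Big)^{1/q},\qquad \norm{f}_{C_r^{1/2}}=\norm f_\infty+r^{1/2}[f]_{C^{1/2}},\\
\eta_{I,r}[z]=r\sup_x\Big(r^{-d}\int_I\int_{B(x,r)}|\nabla z|^2\Big)^{1/2}.
\end{gather*}
With $u^{(k)}=D_t^ku$, $L=2d-1$ and $q_k=4d/(k+1)$, so that $q_L=2$, define
\[
N_r(t)=\sum_{k=0}^{L-1}r^{2k+2}|\nabla u^{(k)}(t)|_{q_k,r}.
\]

\begin{lemma}\label{lem.smooth}
Let $0<r\ls1$ and $I=[t-r^2,t]$. Suppose that a smooth solution stays in $\OO$ on $I$, that $r\norm u_\infty\ls1$ on $I$, and that $N^*:=\sup_IN_r\ls1$. Then
\[
N_r(t)+r^3\norm{\dot u(t)}_{C^{1/2}_r}+r^2\norm{(F,\curl u)(t)}_{C^{1/2}_r}\ls C\,\Xi,
\]
where $\Xi=\eta_{I,r}[u]+r^2\sup_I|p|_{4d,r}+(r^2+N^*)N^*$.
\end{lemma}

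\begin{proof}
Replace $u$ by $ru(t-r^2+r^2\tau,rx)$, $0\ls\tau\ls1$, and evaluate $p,\theta$ at the same points. Then \eqref{ref} holds with $r^2\nabla p$ in place of $\nabla p$, the flux becomes $\nu\dive u-r^2p$, and all local norms are taken at radius one. We write them as $|\cdot|_q$.

\emph{Step 1: The differentiated equations.} Let $(\nabla u)^{ij}=\partial_ju^i$ and $\mathbb SG=\mu G+(\mu+\lambda)(\operatorname{tr}G)\mathrm{Id}$. Applying $D_\tau+\dive u$ repeatedly to the momentum equation gives
\begin{gather}
mu^{(k+1)}=\dive S_k,\label{Sk}\\
S_0=\mathbb S\nabla u-r^2p\,\mathrm{Id},\qquad S_{k+1}=D_\tau S_k+S_k\dive u-S_k(\nabla u)^T.\nonumber
\end{gather}
Write $S_k=\mathbb S\nabla u^{(k)}+R_k$, and give the entries of $\nabla u^{(i)}$ the weight $i+1$. For smooth $h$ we have
\[
D_\tau\nabla u^{(i)}=\nabla u^{(i+1)}-\nabla u^{(i)}\nabla u,\qquad D_\tau h(p,\theta)=-\kappa\,\partial_ph\,\dive u .
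\]
By induction, for $k\gs1$ each entry of $R_k$ is a finite sum of terms of two kinds. The first is a constant times a product of at least two such entries, of total weight $k+1$. The second is $r^2h(p,\theta)$ times a product of total weight $k$. Only indices $i\ls k-1$ occur. Since $1/q_i$ is proportional to the weight, H\"older's inequality gives
\begin{equation}\label{Rk}
|R_k(\tau)|_{q_k}\ls C\Xi\qquad(0\ls k\ls L,\ 0\ls\tau\ls1).
\end{equation}
The case $k=0$ is immediate.

\emph{Step 2: Energy estimates.} Let $\norm\cdot$ be the $L^2$ norm with weight $\phi(\cdot-x_0)$, and let $1\ls k\ls L$. Test \eqref{Sk}, at the levels $k$ and $k-1$, with $\phi(\cdot-x_0)u^{(k)}$. Since $\norm u_\infty\ls1$, we get
\begin{gather*}
\frac d{d\tau}\norm{\sqrt m\,u^{(k)}}^2+\mu\norm{\nabla u^{(k)}}^2\ls C\big(\norm{u^{(k)}}^2+\norm{R_k}^2\big),\\
\norm{u^{(k)}}^2\ls C\norm{S_{k-1}}\big(\norm{\nabla u^{(k)}}+\norm{S_{k-1}}\big).
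\end{gather*}
Multiply the first inequality by $\tau^{2k}$, and use the second to bound $\tau^{2k-1}\norm{u^{(k)}}^2$. By Young's inequality and \eqref{Rk},
\[
\norm{u^{(k)}(1)}^2+\int_0^1\tau^{2k}\norm{\nabla u^{(k)}}^2d\tau\ls C\int_0^1\tau^{2k-2}\norm{\nabla u^{(k-1)}}^2d\tau+C\Xi^2 .
\]
As $\int_0^1\norm{\nabla u}^2d\tau\ls C\Xi^2$, all these quantities are at most $C\Xi^2$. Moreover
\[
\frac d{d\tau}\big(\tau^2\norm{\sqrt m\,\nabla u}^2\big)\ls C\norm{\nabla u}^2+C\tau^2\norm{\nabla u^{(1)}}^2+C(N^*)^4 .
\]
Taking the supremum over $x_0$, we obtain $|\nabla u(1)|_2+\sum_{k=1}^L|u^{(k)}(1)|_2\ls C\Xi$.

\emph{Step 3: Elliptic estimates at $\tau=1$.} We have $\A u^{(k)}=mu^{(k+1)}-\dive R_k$ and $1/q_{k+1}-1/q_k<1/d$. Interior $W^{1,q}$ estimates for $\A$ give
\[
|u^{(k)}|_{q_k}+|\nabla u^{(k)}|_{q_k}\ls C\big(|u^{(k)}|_2+|u^{(k+1)}|_{q_{k+1}}+|R_k|_{q_k}\big)\ls C\Xi,
\]
successively for $k=L-1,\dots,1$. For $k=0$ we first subtract the local mean of $u$, and get $|\nabla u|_{4d}\ls C\Xi$. Since $q_1=2d$, Morrey's inequality bounds $\dot u$ in $C^{1/2}$. The first two equations of \eqref{flux} then bound $F$ and $\curl u$ in $W^{1,2d}$ on unit balls, hence in $C^{1/2}$.
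\end{proof}

Let $b=1/2$ if $d=2$ and $b=0$ if $d\gs3$, and put $\alpha=d/2-1+b>0$. A \emph{gauge} is a measurable function $\omega:(0,1]\to[0,\infty)$ such that $\omega(r')\ls2^d\omega(r)$ whenever $1/2\ls r'/r\ls2$. We say that smooth data are \emph{controlled by} $\omega$ if, for every $r\in(0,1]$, there are $f_1,f_2\in C_c^\infty$ with
\begin{equation}\label{gauge}
m_0u_0=f_1+f_2,\qquad r\norm{f_1}_\infty+r^{-\alpha}\norm{f_2}_{\dot H^{-b}}\ls\omega(r).
\end{equation}

\begin{proposition}\label{prop.local}
There are $t_0,\sigma_0\in(0,1)$, depending only on $K$, with the following property. Let $0<\sigma\ls\sigma_0$. Consider a smooth solution on $[0,T]$ whose data satisfy \eqref{range2} and are controlled by a gauge $\omega$. If $d=2$, let $\norm{(p_0,u_0)}_2\ls1$. Assume
\begin{equation}\label{boot}
\int_0^1\omega(r)\frac{dr}r\ls\sigma,\qquad \sup_{t\ls T}|(p,u)(t)|_{2,1}\ls\sigma^{2d}.
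\end{equation}
Set $r=r(t)=\sqrt{\min(t,t_0)/2}$ and $g(t)=r^{-2}(\omega(r)+\sigma r)$. Then for $0<t\ls T$ the solution stays in $\OO$, and
\begin{gather}
\norm{p}_\infty\ls Ke^{-ct}+C\sigma,\qquad \int_0^{t_0}g\,d\tau+r^2g\ls C\sigma,\label{pinf}\\
r^{-1}\norm u_\infty+|\nabla u|_{4d,r}+r^2|\nabla\dot u|_{2d,r}+r\norm{\dot u}_{C_r^{1/2}}+\norm{(F,\curl u)}_{C_r^{1/2}}\ls Cg .\label{kato}
\end{gather}
\end{proposition}

\begin{proof}
The bounds on $g$ follow from \eqref{boot} and the doubling property of $\omega$. Put $N(t)=N_{r(t)}(t)$, which is continuous and is $O(t)$ as $t\to0$. Let $T'>0$ be maximal such that on $(0,T']$ the solution stays in $\OO$ and
\begin{equation}\label{boot2}
N(t)+r(t)\norm{u(t)}_\infty\ls t_0 .
\end{equation}
Fix $t\ls T'$, and let $r=r(t)$ and $I=[t-r^2,t]$. On $I$ we have $r/\sqrt2\ls r(\tau)\ls r$. Until $t_0$ is chosen, the constants do not depend on it. By interpolation,
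\begin{equation}\label{ploc}
|p|_{4d,r}\ls C(r^{-d/2}\sigma^{2d})^{1/(2d)}=Cr^{-1/4}\sigma\qquad\text{on }[0,T'].
\end{equation}

\emph{Step 1: Local dissipation.} We claim that
\begin{equation}\label{claim}
\eta_{I,r}[u]+r|u(t)|_{2,r}\ls Cr^2g(t).
\end{equation}
Suppose $mD_tz-\A z=-\nabla p$ on $J=[t_1,t]$, where $|J|\ls2r^2$ and $\int_J\norm u_\infty d\tau\ls Cr$. With $\phi_r=\phi((\cdot-x_0)/r)$ we have
\[
\frac d{d\tau}\int\phi_rm|z|^2+\mu\int\phi_r|\nabla z|^2\ls C\big(r^{-2}+r^{-1}\norm u_\infty\big)\int\phi_r|z|^2+C\int\phi_rp^2 .
\]
Gronwall's inequality and \eqref{ploc} give
\begin{equation}\label{locen}
\eta_{J,r}[z]+r|z(t)|_{2,r}\ls Cr|z(t_1)|_{2,r}+C\sigma r .
\end{equation}
If $t>t_0$, take $z=u$ and $J=I$. Then $|u(t_1)|_{2,r}\ls r^{-d/2}\sigma^{2d}\ls\sigma$, provided $\sigma_0\ls\sqrt{t_0/2}$. This gives \eqref{claim}.

If $t\ls t_0$, then $t=2r^2$. Use \eqref{gauge} to write $u=z_1+z_2$ on $[0,t]$, where
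\[
mD_tz_1-\A z_1=-\nabla p,\qquad mD_tz_2-\A z_2=0,\qquad m_0z_i(0)=f_i .
\]
By \eqref{boot2} we may apply \eqref{locen} to $z_1$ with $J=[0,t]$. So $z_1$ contributes at most $C(\omega(r)+\sigma r)$ to \eqref{claim}. By its energy identity, $z_2$ contributes at most $Cr^{1-d/2}\norm{z_2(r^2)}_2$. It remains to prove
\begin{equation}\label{dual}
\norm{z_2(r^2)}_2\ls Cr^{-b}\norm{f_2}_{\dot H^{-b}} .
\end{equation}
For $d\gs3$ this is the energy identity again. For $d=2$, solve $mD_t\zeta+\A\zeta=0$ backwards from $\zeta(r^2)=z_2(r^2)$. Then
\[
\norm{\zeta(0)}_2^2+\int_0^{r^2}\norm{\nabla\zeta}_2^2\,d\tau\ls C\norm{z_2(r^2)}_2^2 .
\]
Testing with $D_t\zeta$ and using $\norm{\nabla^2\zeta}_2\ls C\norm{D_t\zeta}_2$, we find
\[
-\frac12\frac d{d\tau}\int\mathbb S\nabla\zeta:\nabla\zeta+\int m|D_t\zeta|^2\ls C\norm{\nabla u}_2\norm{\nabla\zeta}_4^2\ls C\norm{\nabla u}_2\norm{\nabla\zeta}_2\norm{D_t\zeta}_2 .
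\]
By \eqref{energy} and Gronwall's inequality, $\norm{\nabla\zeta(0)}_2\ls C\norm{\nabla\zeta(\tau)}_2$ for $\tau\ls r^2$. Averaging in $\tau$ and interpolating gives $\norm{\zeta(0)}_{\dot H^{1/2}}\ls Cr^{-1/2}\norm{z_2(r^2)}_2$. Since $\int mz_2\cdot\zeta$ is constant in time, \eqref{dual} follows.

\emph{Step 2: Smoothing.} The number $\Gamma=\sup_{(0,T']}N/(r^2g)$ is finite. The radii and the values of $g$ on $I$ are comparable, so $N^*\ls Ct_0$ and $N^*\ls C\Gamma r^2g(t)$. For small $t_0$, Lemma \ref{lem.smooth}, \eqref{ploc} and \eqref{claim} give $\Gamma\ls C+Ct_0\Gamma$. We fix $t_0$ so that the last term is absorbed. Then $\Xi\ls Cr^2g$. Together with $\norm u_\infty\ls C(|u|_{2,r}+r|\nabla u|_{4d,r})$, this proves \eqref{kato} on $(0,T']$. In particular, the left side of \eqref{boot2} is at most $C\sigma$.

\emph{Step 3: The pressure.} Integrating the last equation of \eqref{flux} along a trajectory gives
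\[
|p(t,X(t,y))-a(t,y)p_0(y)|\ls C\int_0^te^{-c(t-\tau)}g(\tau)\,d\tau\ls C\sigma,\qquad 0<a\ls e^{-ct}.
\]
This proves \eqref{pinf}, and also $K^{-1}-C\sigma\ls P\ls K+C\sigma$. The range of $\theta$ does not change. For small $\sigma_0$, both \eqref{boot2} and the bounds on $P$ are thus strictly improved, so $T'=T$.
\end{proof}

\subsection{A priori estimates at large scales}

For small energy, \eqref{energy} supplies the second condition in \eqref{boot}. For critical data we use the following substitute.

\begin{proposition}\label{prop.low}
Let $d\gs3$. There is $c_0=c_0(K)>0$ and, for each $M$, there are $\sigma_1,\eps_1,Q>0$ with the following property. If the hypotheses of Proposition \ref{prop.local} hold with $\sigma\ls\sigma_1$, if \eqref{split} holds, and if $E_0:=\norm{(p_0,u_0)}_Y\ls\eps_1$, then $\sup_{t\ls T}\norm{(p,u)(t)}_Y\ls QE_0$.
\end{proposition}

\begin{proof}
Let $s=d/2-1>0$ and $0<\delta<1$. Let $\Pi$ be the Fourier projector onto $\{|\xi|\ls\delta\}$, and $\Pi^\perp=1-\Pi$. Define
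\[
\norm f_{Y_\delta}=\inf\{\norm{f_1}_{B^s}+\delta^s\norm{f_2}_2:\ f=f_1+f_2\}.
\]
In this proof, $C$ and $c$ do not depend on $\delta$ or $M$. We have $\delta^s\norm f_Y\ls\norm f_{Y_\delta}\ls\norm f_Y$. By frequency localization and Lemma \ref{lem.besov},
\begin{equation}\label{Yd}
\norm{\Pi f}_{B^s}+\delta^s\norm{\Pi^\perp f}_2\ls C\norm f_{Y_\delta},\qquad \norm{fh}_{Y_\delta}\ls C\norm f_{Y_\delta}\norm h_{B^{d/2}} .
\end{equation}
Let $\bar\kappa,\bar m$ be the values of $\kappa,m$ at $(0,\tb)$. We work on an interval $[0,T']$ on which
\[
\beta:=\sup_{t\ls T'}\norm{(u,\ \kappa-\bar\kappa,\ m^{-1}-\bar m^{-1})(t)}_{Y_\delta}\ls\beta_0 ,
\]
where $\beta_0=\beta_0(K)$ is chosen in Step 2.

\emph{Step 1: The long waves.} Put $\gamma=\delta^7$ and $U=(p,u)$. Define $U^\flat=(p^\flat,u^\flat)$ and $U^\sharp=(p^\sharp,u^\sharp)=U-U^\flat$ by $U^\flat(0)=\Pi U(0)$ and
\begin{align*}
&\partial_tp^\flat+\bar\kappa\dive u^\flat=\Pi f_p+\gamma\Pi p^\sharp,\\
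&\partial_tu^\flat+\bar m^{-1}(\nabla p^\flat-\A u^\flat)=\Pi f_u+\gamma\Pi u^\sharp,
\end{align*}
where $f=(f_p,f_u)$ is given by
\[
f_p=-u\cdot\nabla p^\flat-(\kappa-\bar\kappa)\dive u^\flat,\qquad f_u=-u\cdot\nabla u^\flat-(m^{-1}-\bar m^{-1})(\nabla p^\flat-\A u^\flat).
\]
Given the solution, this is a linear differential equation in $\Pi L^2$ with bounded coefficients. The feedback term $\gamma\Pi U^\sharp$ is modelled on continuous data assimilation \cite{AOT}.

For $|\xi|\ls1$, the Green matrix of the left side is bounded by $Ce^{-c|\xi|^2t}$; see \cite{D00} or \cite[Chapter 10]{BCD}. Set
\[
\mathcal V=\norm{U^\flat}_{L^\infty_{T'}B^s}+\norm{U^\flat}_{L^1_{T'}B^{d/2+1}},\qquad \mathcal W=\delta^s\big(\norm{U^\sharp}_{L^\infty_{T'}L^2}+\gamma\norm{U^\sharp}_{L^1_{T'}L^2}\big).
\]
By \eqref{Yd} and Duhamel's formula,
\begin{equation}\label{V}
\norm f_{L^1_{T'}Y_\delta}\ls C\beta\mathcal V,\qquad \mathcal V\ls C(E_0+\beta\mathcal V+\mathcal W).
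\end{equation}

\emph{Step 2: The remainder.} With $h=(h_p,h_u)=\Pi^\perp f+\gamma\Pi^\perp U^\sharp$, we have
\[
D_tp^\sharp+\gamma p^\sharp+\kappa\dive u^\sharp=h_p,\qquad D_tu^\sharp+\gamma u^\sharp+m^{-1}(\nabla p^\sharp-\A u^\sharp)=h_u .
\]
Let $G=\norm{(u,\dive u)}_\infty$. By \eqref{pinf} and \eqref{kato},
\begin{equation}\label{G}
\int_{t_1}^{t_2}G\,d\tau\ls C+C\sigma(t_2-t_1).
\end{equation}
Since $|D_t\kappa|\ls CG$, the energy $\mathcal E_0=\frac12\int(\kappa^{-1}|p^\sharp|^2+m|u^\sharp|^2)$ satisfies
\[
\mathcal E_0'+2\gamma\mathcal E_0+\mu\norm{\nabla u^\sharp}_2^2\ls C\norm{U^\sharp}_2\big(G\norm{U^\sharp}_2+\norm h_2\big).
\]
Let $\mathcal R=\nabla(1-\Delta)^{-1}$ and $\mathcal I=\int mu^\sharp\cdot\mathcal Rp^\sharp$. We have
\begin{gather*}
\mathcal I'=\int mD_tu^\sharp\cdot\mathcal Rp^\sharp+\int mu^\sharp\cdot D_t\mathcal Rp^\sharp,\qquad \int\nabla p^\sharp\cdot\mathcal Rp^\sharp\gs\frac{\delta^2}2\norm{\Pi^\perp p^\sharp}_2^2,\\
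D_t\mathcal Rp^\sharp=\mathcal R\big(D_tp^\sharp+p^\sharp\dive u-\dive(p^\sharp u)\big)+u\cdot\nabla\mathcal Rp^\sharp .
\end{gather*}
As $\mathcal R$ and $\nabla\mathcal R$ are bounded on $L^2$, it follows that
\[
\mathcal I'+\frac{\delta^2}2\norm{\Pi^\perp p^\sharp}_2^2\ls C\norm{U^\sharp}_2\big(\norm{\nabla u^\sharp}_2+(\gamma+G)\norm{U^\sharp}_2+\norm h_2\big).
\]
For small $\delta$, the functional $\mathcal E=\mathcal E_0+\delta^4\mathcal I$ is comparable to $\norm{U^\sharp}_2^2$. Its dissipation is at least
\[
c\big(\delta^7\norm{U^\sharp}_2^2+\norm{\nabla u^\sharp}_2^2+\delta^6\norm{\Pi^\perp U^\sharp}_2^2\big).
\]
By Young's inequality, the terms $C\delta^4\norm{U^\sharp}_2\norm{\nabla u^\sharp}_2$, $C\delta^7\norm{U^\sharp}_2\norm{\Pi^\perp U^\sharp}_2$ and $C\delta^{11}\norm{U^\sharp}_2^2$ are bounded by half of it plus $C\delta^8\norm{U^\sharp}_2^2$. So for $\delta\ls\delta_0(K)$,
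\[
\mathcal E'+c\gamma\mathcal E\ls CG\mathcal E+C\norm{\Pi^\perp f}_2\,\mathcal E^{1/2}.
\]
Take $\sigma_1$ to be a small multiple of $\gamma$. Then \eqref{G} gives
\[
\norm{U^\sharp(t)}_2\ls Ce^{-c\gamma t}\norm{\Pi^\perp U(0)}_2+C\int_0^te^{-c\gamma(t-\tau)}\norm{\Pi^\perp f}_2\,d\tau .
\]
Hence $\mathcal W\ls C(E_0+\beta\mathcal V)$. The factor $\gamma$ in $\mathcal W$ cancels the slow decay rate, so this constant is independent of $\delta$. In view of \eqref{V}, we can fix $\beta_0=\beta_0(K)$ so that
\begin{equation}\label{VW}
\mathcal V+\mathcal W\ls CE_0 .
\end{equation}

\emph{Step 3: The composition.} Put $\Theta=\norm{\theta_0-\tb}_{Y_\delta}\ls c_0+\delta^sM$, and suppose $\Theta\ls1$ and $\eps_1\ls\gamma$. Solve
\[
\partial_t\theta^\flat+u^\flat\cdot\nabla\theta^\flat=0,\qquad \theta^\flat(0)=\Pi(\theta_0-\tb).
\]
By Bernstein's inequality, Lemma \ref{lem.besov} and \eqref{VW}, $\norm{\theta^\flat(t)}_{B^s\cap W^{1,\infty}}\ls C\Theta$. The remainder $\theta^\sharp=\theta-\tb-\theta^\flat$ solves $D_t\theta^\sharp=-u^\sharp\cdot\nabla\theta^\flat$. Testing with $\varrho\theta^\sharp$ gives
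\[
\delta^s\norm{\theta^\sharp(t)}_2\ls C\Theta(1+\mathcal W/\gamma)\ls C\Theta .
\]
Let $\Phi\in C_c^\infty(\R^2)$ agree on $\OO$ with $\kappa$ or with $m^{-1}$. Then
\[
\Phi(p,\theta)-\Phi(0,\tb)=\big[\Phi(p^\flat,\tb+\theta^\flat)-\Phi(0,\tb)\big]+O(|p^\sharp|+|\theta^\sharp|).
\]
We bound the bracket in $B^s$ by Lemma \ref{lem.besov}, and the rest in $L^2$. This gives
\[
\beta\ls C_1(\Theta+E_0)\ls C_1(c_0+\delta^sM+\eps_1),\qquad C_1=C_1(K).
\]
At $t=0$ the same bound holds without any assumption on $\beta$. Choose $c_0$, then $\delta$, then $\eps_1$, so that the right side is at most $\beta_0/2$. By continuity we may take $T'=T$, and \eqref{VW} gives the result with $Q=C\delta^{-s}$.
\end{proof}

\subsection{Global existence of the solution}\label{sub.ex}

We prove part (i) of Theorems \ref{thm1} and \ref{thm2} together. For $d=2$ the two statements coincide. For Theorem \ref{thm2} we take $\tb=1$.

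\emph{Step 1: Approximation.} Let $T_\ell f=\chi(\cdot/\ell)(j_\ell*f)$. Here $j_\ell\gs0$ is a standard mollifier at scale $1/\ell$, and $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near the origin. By scaling and Lemma \ref{lem.besov}, the operators $T_\ell$ are uniformly bounded on $L^2$, $L^\infty$, $B^{d/2-1}$ and $\dot H^{-b}$. Set
\[
p_0^\ell=T_\ell p_0,\qquad \theta_0^\ell=\tb+T_\ell(\theta_0-\tb),\qquad
u_0^\ell=\begin{cases}T_\ell(m_0u_0)/m(p_0^\ell,\theta_0^\ell),&d=2,\\ T_\ell u_0,&d\gs3.\end{cases}
\]
These data converge almost everywhere and in $L^2_{\rm loc}$, and they satisfy \eqref{range2}. The norm of $(p_0,u_0)$ and the bounds in \eqref{split} grow by at most a fixed factor, and we decrease $c_0$ accordingly. By Lemma \ref{lem.gauge}, the data are all controlled by one gauge $\omega$ with $\int_0^1\omega\,dr/r\ls C\eps$. System \eqref{ref} is symmetrizable hyperbolic-parabolic. It therefore has a smooth solution on a maximal interval $[0,T_\ell^*)$, which can be continued while it stays in $\OO$ with bounded $H^k$ norms \cite{VH}.

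\emph{Step 2: Uniform estimates.} Take $\sigma=\sigma_0$ for Theorem \ref{thm2}, and $\sigma=\min(\sigma_0,\sigma_1)$ for Theorem \ref{thm1} with $d\gs3$. Note that $|f|_{2,1}\ls C\norm f_Y\ls C\norm f_2$. While \eqref{boot} holds, Proposition \ref{prop.local} applies. Then \eqref{energy}, or Proposition \ref{prop.low}, gives \eqref{bound} in the relevant norm. For small $\eps$ this implies $|(p^\ell,u^\ell)|_{2,1}\ls\sigma^{2d}/2$. By continuity, \eqref{bound}, \eqref{pinf} and \eqref{kato} hold on $(0,T_\ell^*)$, uniformly in $\ell$.

\emph{Step 3: Continuation.} Suppose $T^*_\ell<\infty$, and drop the index $\ell$. In this step the constants may depend on the solution. On $[T^*/2,T^*)$, $u$ is bounded, and $F$, $\curl u$, $\dot u$ are bounded in $C^{1/2}$. Let $y=e+\norm{(p,\theta)}_{C^{1/2}}$. Since $\nu\dive u=p+F$, the logarithmic div-curl estimate gives $\norm{\nabla u}_\infty\ls C\log y$. The equations $D_t\theta=0$ and $\nu D_tp=-\kappa(p+F)$ then give
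\[
y(t)\ls y(T^*/2)+C\int_{T^*/2}^ty\log y\,d\tau .
\]
So $y$ and $\nabla u$ are bounded. Now $m\dot u$ is bounded in $C^{1/2}$, and Schauder estimates in \eqref{flux} bound $\nabla F$. The same two transport equations then bound $\nabla(p,\theta)$, and hence $\A u=m\dot u+\nabla p$ is bounded.

Write the momentum equation as $\dot u+m^{-1}\nabla p=m^{-1}\A u$. With $(p,\theta,u)$ bounded in $W^{1,\infty}$ and $\A u$ bounded, Moser's product and commutator inequalities give, for each $k$,
\[
\frac d{dt}y_k^2+c\norm{\nabla u}_{H^k}^2\ls C_ky_k\big(y_k+\norm{\nabla u}_{H^k}\big),\qquad y_k=\norm{(p,\theta-\tb,u)}_{H^k}.
\]
Thus every $y_k$ stays bounded, a contradiction. Hence $T_\ell^*=\infty$.

\emph{Step 4: Compactness and convergence.} We have
\[
u_t=\dot u-u\cdot\nabla u,\qquad D_tF=\nu\dive\dot u-\nu\operatorname{tr}\big((\nabla u)^2\big)+\kappa\dive u .
\]
By \eqref{kato} and \eqref{flux}, $u^\ell$ and $F^\ell$ are therefore bounded in $W^{1,2d}_{\rm loc}((0,\infty)\times\R^d)$. As $2d>d+1$, a subsequence converges locally uniformly for $t>0$, to limits $u$ and $F$.

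Near $t=0$ we use the common integrable bound
\[
\norm{u^\ell}_\infty^2+\norm{(F^\ell,\dive u^\ell,\curl u^\ell)}_\infty\ls C(1+g).
\]
By Osgood's lemma, the flows $X^\ell$ and their inverses converge locally uniformly to the flow $X$ of $u$ and its inverse. For each $y$, the function $\hat p^\ell=p^\ell\circ X^\ell$ solves
\[
\nu\partial_t\hat p^\ell=-\kappa(\hat p^\ell,\theta_0^\ell)\big(\hat p^\ell+F^\ell\circ X^\ell\big).
\]
By Gronwall's inequality, $\hat p^\ell$ converges for almost every $y$, locally uniformly in time. The Jacobians are uniformly bounded above and below. Approximating $\lim\hat p^\ell(t)$ and $\theta_0$ by continuous functions, we see that
\[
p^\ell(t)=\hat p^\ell(t)\circ X^\ell(t)^{-1}\quad\text{and}\quad\theta^\ell(t)=\theta_0^\ell\circ X^\ell(t)^{-1}
\]
converge in $L^1_{\rm loc}$ for each $t$. Also $u^\ell\to u$ in $L^2_{\rm loc}([0,\infty)\times\R^d)$. We can now pass to the limit in the weak form of \eqref{sys}, including the initial data. The bounds \eqref{bound} and \eqref{kato}, and \eqref{locen} with $z=u$ and $r=1$, persist by lower semicontinuity. So the limit is admissible. \qed

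\subsection{Uniqueness}

Let $(p,\theta,u)$ be the solution just constructed, and let $(p',\theta',u')$ be any admissible solution on $[0,T]$ with the same data. Constants may now depend on both solutions and on $T$. We use an effective velocity, as in \cite{Has,DFP}, and compare transported quantities through their flows, as in \cite{H06,Loe}. These two ideas are also combined, for a single fluid, in \cite{HPZ}.

Write $\delta f=f'-f$ and $\hat\delta f=f'\circ X'-f\circ X$. Let $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ be the norm and the pairing of $L^2(\phi\,dx)$. Put $\norm\psi_+=\norm\psi+\norm{\nabla\psi}$, and let $\norm\cdot_-$ be the dual norm. The displacements are bounded, so composition with $X$ or $X'$ changes $\norm\cdot$ by at most a constant factor. Enlarging $g$ in \eqref{kato}, we have $g\in L^1(0,T)$, $t^{-1/2}\ls g\ls C/t$, and
\begin{equation}\label{reg}
|\nabla u|_{4d,\sqrt t}+\norm{(F,\dive u)}_\infty+\sqrt t\,\norm{\dot u}_\infty+t|\nabla\dot u|_{2d,\sqrt t}\ls g .
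\end{equation}
The function $\Lambda$ is increasing, and
\begin{equation}\label{Lam}
\norm{\Lambda(|f|)}\ls C\Lambda(\norm f),\qquad \Lambda(ts)\ls2\Lambda(t)\Lambda(s)\ls C\sqrt t\,\Lambda(s)\quad(t\ls T).
\end{equation}
The first inequality follows from $\Lambda(s)\ls\Lambda(a)+s\log(e+1/a)$ with $a=\norm f$.

\emph{Step 1: The effective velocity.} Let $E$ be the fundamental solution of $\nu\Delta$, cut off radially inside the unit ball. Then $\nu\Delta E$ is the Dirac mass plus a function $\zeta\in C_c^\infty$. Set $w=\nabla E*p$ and $v=u-w$, and define $w',v'$ likewise. Then $m\dot u=\A v+\nabla\zeta*p$. Since the pressures are bounded, $w$ has modulus of continuity $C\Lambda$, and $|(\nabla w,\nabla w')|_{4d,1}\ls C$. In particular $|\nabla w|_{4d,\sqrt t}\ls Ct^{-1/8}$. Interior estimates for $\A$ and for \eqref{flux} give
\begin{equation}\label{lip}
\begin{gathered}
\norm{\nabla v}_\infty\ls C\big(|\nabla v|_{4d,\sqrt t}+\sqrt t\,\norm{\A v}_\infty\big)\ls Cg,\\
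|F(t,x)-F(t,y)|\ls Cg\,t^{-1/2}\Lambda(|x-y|).
\end{gathered}
\end{equation}
With $h=p-\kappa$ and $\CC_af=a\cdot\nabla(\nabla E*f)-\nabla E*\dive(af)$, the pressure equation gives $D_tw=\nabla E*(h\dive u)+\CC_up$. Subtracting the two momentum equations, we find that $z=\delta v$ solves
\begin{equation}\label{z}
\partial_t(m'z)+\dive(m'u'\otimes z)-\A z=f,
\end{equation}
where
\[
f=\nabla\zeta*\delta p-\delta m\,\dot u-m'\delta u\cdot\nabla v-m'\big(\nabla E*\delta(h\dive u)+\CC_{\delta u}p'+\CC_u\delta p\big).
\]
The product rules used here are valid because $u,w,w'\in H^1_{\rm loc}((0,T)\times\R^d)$. The masses attain their initial values strongly in $L^2_{\rm loc}$, and the momenta attain theirs weakly. So $m'z$ has zero initial value. Define the bounded nondecreasing function
\[
D(t)=\esssup_{0<\tau\ls t}\big(\norm{z(\tau)}+\norm{\hat\delta p(\tau)}+\tau^{-1}\norm{\delta X(\tau)}\big).
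\]

\emph{Step 2: The transported quantities.} For bounded functions $k,k'$, \eqref{lagr} gives
\[
\int(\varrho'k'-\varrho k)\Psi\,dx=\int\varrho_0\big[\hat\delta k\ \Psi\circ X'+k\circ X\,(\Psi\circ X'-\Psi\circ X)\big]dy .
\]
Take $\Psi=\phi\psi$. Outside a null set we have
\[
|\Psi(x)-\Psi(x')|\ls C|x-x'|\big(\mathcal M|\nabla\Psi|(x)+\mathcal M|\nabla\Psi|(x')\big)\qquad(|x-x'|\ls C),
\]
where $\mathcal M$ is the maximal function over balls of bounded radius. It is bounded on $L^2(\phi^{-1}dx)$. Therefore
\begin{equation}\label{comp}
\norm{\delta(\varrho k)}_-\ls C\big(\norm{\hat\delta k}+\norm k_\infty\norm{\delta X}\big).
\end{equation}
Since $\hat\delta\theta=0$, the choices $k=\theta$ and $k=p/\varrho$ give
\begin{equation}\label{dp}
\norm{\delta m}_-\ls CtD,\qquad \norm{\delta w}\ls C\norm{\delta p}_-\ls C\big(\norm{\hat\delta p}+\norm{\delta X}\big),\qquad \norm{\delta u}\ls CD .
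\end{equation}
Next, $\delta F=\nu\dive z+\zeta*\delta p$ and
\[
\nu\,\hat\delta(\dive u)=\hat\delta p+(\delta F)\circ X'+(F\circ X'-F\circ X).
\]
By \eqref{Lam} and \eqref{lip}, the norm of the right side is at most $C(\norm{\nabla z}+g\Lambda(D))$. Using \eqref{lagr}, and \eqref{comp} with $k=\varrho^{-1}h\dive u$, we deduce
\begin{equation}\label{dtp}
\norm{\partial_t\hat\delta p}+\norm{\delta(h\dive u)}_-\ls C\big(\norm{\nabla z}+g\Lambda(D)\big).
\end{equation}
Finally, $\partial_t\delta X=(\delta u)\circ X'+(u\circ X'-u\circ X)$ with $u=v+w$. Hence
\begin{equation}\label{dX}
\norm{\partial_t\delta X}\ls C\big(\norm z+\norm{\hat\delta p}+tg\Lambda(D)\big).
\end{equation}

\emph{Step 3: The source term.} Sobolev's inequality on balls of radius $\sqrt t$ gives
\[
\norm{\,|\nabla\dot u|\,\psi}\ls C|\nabla\dot u|_{2d,\sqrt t}\big(\norm\psi+\sqrt t\,\norm{\nabla\psi}\big).
\]
Thus, by \eqref{reg} and \eqref{dp},
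\[
|\langle\delta m\,\dot u,\psi\rangle|\ls CtD\norm{\dot u\cdot\psi}_+\ls CD\big(g\norm\psi+\sqrt g\,\norm{\nabla\psi}\big).
\]
Since $\CC_{\delta u}p'=\delta u\cdot\nabla w'-\nabla E*\dive(p'\delta u)$, Sobolev's inequality on unit balls gives
\[
|\langle m'\CC_{\delta u}p',\psi\rangle|\ls CD\norm\psi_+ .
\]
For $\CC_u\delta p=\CC_v\delta p+\CC_w\delta p$, we move the commutators onto $\phi m'\psi$. We apply Lemma \ref{lem.comm} with $q=\infty$ for $v$ and $q=4d$ for $w$, and sum over unit balls. This gives
\[
|\langle m'\CC_u\delta p,\psi\rangle|\ls C\norm{\delta p}_-\big(g\norm\psi+\norm\psi_+\big).
\]
The other terms of $f$ are bounded in $L^2(\phi\,dx)$ by \eqref{lip}, \eqref{dp} and \eqref{dtp}. Altogether,
\[
|\langle f,\psi\rangle|\ls C\big(\norm{\nabla z}+g\Lambda(D)\big)\norm\psi+C\sqrt g\,D\norm{\nabla\psi}.
\]

\emph{Step 4: Conclusion.} The last bound allows us to apply Lemma \ref{lem.en} to \eqref{z}. We add the estimate for $\norm{\hat\delta p}^2$ given by \eqref{dtp}, and absorb $\norm{\nabla z}$ into the dissipation. With $J(t)=\int_0^t(g+\norm{u'}_\infty)\Lambda(D)\,d\tau$, we get
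\[
\norm{z(t)}^2+\norm{\hat\delta p(t)}^2\ls CD(t)J(t)\qquad\text{for almost every }t.
\]
Integrating \eqref{dX} then gives $D\ls C\sqrt{DJ}+CJ$, so $D\ls CJ$. Since $\int_0^1ds/\Lambda(s)=\infty$, Osgood's lemma gives $D=0$. By \eqref{lagr} and \eqref{dp}, the two solutions coincide. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Instability of a plane interface in the critical norm}\label{sec3}

The mechanism behind Theorem \ref{thm3} is that a sound wave accelerates the two sides of the interface differently. At large scales this produces a jump of the tangential velocity. Suppose that solutions with the stated bounds exist for a sequence $R\to\infty$. Constants may depend on $N$, $\theta_\pm$ and $\psi$.

\emph{Step 1: Rescaling.} Apply Lemma \ref{lem.en} to $z=u$ with the weight $\phi(\cdot/\ell)$, and add \eqref{H}. The weighted energy $\mathcal E_\ell=\int\phi(x/\ell)(\frac12m|u|^2+H)\,dx$ satisfies
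\[
\mathcal E_\ell(t)\ls\mathcal E_\ell(0)+\frac C\ell\int_0^t(1+\norm u_\infty)\mathcal E_\ell\,d\tau .
\]
Using Gronwall's inequality and letting $\ell\to\infty$, we get $\norm{(p,u)(t)}_2\ls CR^{d/2-1}$. Hence $(p^R,u^R)(t,x)=R\,(p,u)(Rt,Rx)$ is bounded in $L^\infty(\R^+;L^2)$. Let $\varrho^R,\theta^R,m^R$ be the values of $\varrho,\theta,m$ at $(Rt,Rx)$. Then
\begin{gather*}
\partial_t\big(R(\varrho^R-1)\big)+\dive(\varrho^Ru^R)=0,\qquad \partial_t(\varrho^R\theta^R)=-R^{-1}\dive(\varrho^R\theta^Ru^R),\\
\partial_t(m^Ru^R)+\nabla p^R=R^{-1}\big(\A u^R-\dive(m^Ru^R\otimes u^R)\big).
\end{gather*}

\emph{Step 2: The acoustic limit.} We have $\varrho^R-1\to0$ in $L^\infty(\R^+;L^2)$. The second equation then gives $\theta^R\to\theta_0$ in distributions. Since $\theta^R-\theta_0$ has a fixed sign in each half-space, the convergence holds in $L^1_{\rm loc}$.

Let $\kappa_*=\kappa(0,\theta_0)$ and $m_*=\bar\rho_l\theta_0$. Then $R(\varrho^R-1)$ equals $p^R$ times a bounded factor that tends to $1/\kappa_*$ locally in measure. Along a subsequence, $\int_0^\infty e^{-t}(p^R,u^R)\,dt$ converges weakly in $L^2$ to some $(\pi,V)$. Testing the first and third equations with $e^{-t}$ times a test function in $x$ gives
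\begin{equation}\label{helm}
\kappa_*^{-1}\pi+\dive V=\kappa_*^{-1}\psi,\qquad m_*V+\nabla\pi=0 .
\end{equation}
The bound on $u$ in $Y$ rescales to
\[
\sum_{|j|\ls J}2^{j(d/2-1)}\norm{\triangle_ju^R(t)}_2\ls C+C_JR^{1-d/2}\qquad\text{for every }J .
\]
Letting $R\to\infty$ and then $J\to\infty$, we find $V\in L^2\cap B^{d/2-1}\subset B^{1/2}$.

\emph{Step 3: Traces.} By Bernstein's inequality in $x_d$, elements of $B^{1/2}$ are continuous functions of $x_d$ with values in $L^2(\R^{d-1})$. This applies to $V$ and to $\pi\in H^1$. For $i<d$, let $x_d\to0^\pm$ in the second equation of \eqref{helm}. We get
\[
\bar\rho_l\theta_+V^i(\cdot,0)=-\partial_i\pi(\cdot,0)=\bar\rho_l\theta_-V^i(\cdot,0).
\]
All three terms therefore vanish. So the trace $\pi(\cdot,0)\in L^2(\R^{d-1})$ is constant, and hence zero.

On the other hand,
\[
-\dive(m_*^{-1}\nabla\pi)+\kappa_*^{-1}\pi=\kappa_*^{-1}\psi\gs0 .
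\]
Testing with the negative part of $\pi$ shows $\pi\gs0$, and clearly $\pi\not\equiv0$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $\pi$ has a positive lower bound on every ball. This contradicts the vanishing of its trace, and proves Theorem \ref{thm3}. \qed

\appendix

\section{Besov spaces and auxiliary estimates}

Let $(\triangle_j)_{j\in\mathbb Z}$ be the homogeneous Littlewood-Paley blocks. Then $\norm f_{B^s}=\sum_j2^{js}\norm{\triangle_jf}_2$. The following facts are standard \cite[Chapters 2 and 3]{BCD}.

\begin{lemma}\label{lem.besov}
{\rm(i)} $B^{d/2}\hookrightarrow L^\infty$ and $B^{d/2-1}\hookrightarrow L^d$. For $|s|<d/2$, multiplication by $h$ is bounded on $B^s$ and on $\dot H^s$, with norm at most $C\norm h_{B^{d/2}}$.

{\rm(ii)} If $0<s\ls d/2$ and $\Phi$ is smooth with $\Phi(0)=0$, then $\norm{\Phi(f)}_{B^s}\ls C(\norm f_\infty)\norm f_{B^s}$, also for vector-valued $f$.

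{\rm(iii)} If $f_t+v\cdot\nabla f=0$, then the norms of $f$ in $B^s$, $|s|<d/2$, and in $W^{1,\infty}$ grow at most by the factor $\exp(C\norm v_{L^1_tB^{d/2+1}})$.
\end{lemma}

\begin{lemma}\label{lem.gauge}
For $f\in Z$, the function
\[
\omega_f(r)=\inf\{r\norm{f_1}_\infty+r^{-\alpha}\norm{f_2}_{\dot H^{-b}}:\ f=f_1+f_2\}
\]
is a gauge, and $\int_0^1\omega_f(r)\,dr/r\ls C\norm f_Z$.
\end{lemma}

\begin{proof}
The doubling property holds because $\alpha\ls d$. The case $f\in L^\infty$ is clear. Suppose that $h$ satisfies $\norm h_\infty\ls A/l$ and $\norm h_{\dot H^{-b}}\ls Al^\alpha$ for some $A,l>0$. Then $\omega_h(r)\ls A\min(r/l,(l/r)^\alpha)$, whose integral against $dr/r$ is at most $CA$. By subadditivity, it suffices to write $f$ as a sum of such pieces with summable $A$.

For $f\in B^{d/2-1}$, use $h=\triangle_jf$, $l=2^{-j}$ and $A=C2^{j(d/2-1)}\norm{\triangle_jf}_2$. For $f\in L^{d,1}$, let $E_j=\{2^j<|f|\ls2^{j+1}\}$, and use $h=f\mathbf 1_{E_j}$, $l=|E_j|^{1/d}$ and $A=C2^jl$. Here we use $\sum_j2^j|E_j|^{1/d}\ls C\norm f_{L^{d,1}}$ and, if $d=2$, the embedding $L^{4/3}\hookrightarrow\dot H^{-1/2}$.
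\end{proof}

\begin{lemma}\label{lem.comm}
Let $2<q\ls\infty$ and $1/q+1/\tilde q=1/2$. Each component of $\CC_a$ is antisymmetric, and
\[
\norm{\CC_af}_{H^1(B(x,1))}\ls C\norm{\nabla a}_{L^q(B(x,3))}\norm f_{L^{\tilde q}(B(x,2))}.
\]
\end{lemma}

\begin{proof}
The kernel of $\CC_a$ is $\nabla^2E(x-y)(a(x)-a(y))$. It is antisymmetric and supported in $|x-y|\ls1$. So we may restrict $f$ to $B(x,2)$, subtract from $a$ its mean on $B(x,3)$, and cut $a$ off outside $B(x,2)$. The kernel $\nabla^2E$ differs from that of a multiple of $\nabla^2\Delta^{-1}$ by a smooth function. The smooth part, and the $L^2$ norm of $\CC_af$, are handled by Poincar\'e's inequality and the $L^p$ boundedness of $\nabla^2\Delta^{-1}$. What remains is Calder\'on's estimate \cite{Cal},
\[
\norm{\nabla[a,\nabla^2\Delta^{-1}]f}_2\ls C\norm{\nabla a}_q\norm f_{\tilde q}.\qedhere
\]
\end{proof}

In the last lemma, $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\varphi\,dx)$, where $\varphi$ is any dilate of $\phi$.

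\begin{lemma}\label{lem.en}
Let $m,u$ belong to an admissible solution. Let $\norm z\in L^\infty(0,T)$, $\norm{\nabla z}\in L^2(0,T)$, $\norm{z_0}<\infty$, and
\[
\partial_t(mz)+\dive(mu\otimes z)=f,\qquad (mz)|_{t=0}=m_0z_0 .
\]
Assume $|\langle f,\psi\rangle|\ls a_1(t)\norm\psi+a_2(t)\norm{\nabla\psi}$ with $a_1\in L^1(0,T)$ and $a_2\in L^2(0,T)$. Then for almost every $t$,
\[
\norm{\sqrt m\,z(t)}^2=\norm{\sqrt{m_0}\,z_0}^2+\int_0^t\Big(\int m|z|^2u\cdot\nabla\varphi\,dx+2\langle f,z\rangle\Big)d\tau .
\]
\end{lemma}

\begin{proof}
Let a subscript $k$ denote convolution with $j_k$, and put $z^k=(mz)_k/m_k$. This averaging preserves constants, so Poincar\'e's inequality gives $\norm{\nabla z^k}+k\norm{z^k-z}\ls C\norm{\nabla z}$. Also $\norm{z^k}\ls C\norm z$. We have $\partial_tm_k+\dive(mu)_k=0$ and
\[
m_k\partial_tz^k+(mu)_k\cdot\nabla z^k=f_k+\dive e_k,\qquad e_k=(mu)_k\otimes z^k-(mu\otimes z)_k .
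\]
Moreover $\norm{e_k}\ls C\norm u_\infty\min(\norm z,k^{-1}\norm{\nabla z})$, which tends to zero in $L^2(0,T)$. Test with $\varphi z^k$ and let $k\to\infty$. For almost every time, $z^k\to z$ weakly in $H^1(\varphi\,dx)$ and $f_k\to f$ strongly in its dual. The identity follows by dominated convergence.
\end{proof}

\end{document}
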